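# Uniform Asymptotics of the Energy Gap for Coupled-Spin and $p+ip$ Pairing Hamiltonians

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy gap of the $p+ip$ pairing Hamiltonian at fixed pair number, for any number of levels carrying any spins. Throughout the superfluid regime it equals an explicit frequency, up to an error which decays as a power of the system size. The error is uniform in the momenta, including at zero momentum and on the Read–Green line. It follows that the gap closes on a strip centred on that line, whose half-width is the weight of the zero-momentum level. For the two-spin Hamiltonian of Mattei and Links, an exact sum rule gives the gap over the whole phase diagram and shows that its classical and zero-momentum limits commute. In their gapless region we obtain the scaling of the gap and of the entanglement in both small parameters.

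## 1 Introduction

We study $L\ge2$ coupled $\mathfrak{su}(2)$ spins with arbitrary highest weights $s_j\ge 1/2$. Given $\varepsilon_j,z_j\in[0,1]$, the Hamiltonian is
$$
H=\sum_{j=1}^L\varepsilon_jS_j^z-G|Q|^2,\qquad Q^a=\sum_{j=1}^Lz_jS_j^a,\qquad |Q|^2=(Q^x)^2+(Q^y)^2. \tag{1}
$$
The total spin $S^z$ is conserved. We write $\Delta E$ for the difference between the two lowest eigenvalues, counted with multiplicity, in the sector $S^z=m$. Set
$$
N=\sum_j2s_j,\qquad w_j=2s_j/N,\qquad g=NG,\qquad \mu=2m/N .
$$
We fix $g_0\ge1$ and assume $0<g\le g_0$. Positive constants $c,C$ depend only on $g_0$ unless stated otherwise.

For $\varepsilon_j=z_j^2$ and $s_j=1/2$, (1) is the $p+ip$ Hamiltonian on fully paired states, with $z_j$ the modulus of a momentum. Larger spins describe degenerate levels. For $z_j=1$ it is Richardson's reduced BCS Hamiltonian. Since $Q^+Q^-=|Q|^2+\sum_jz_j^2S_j^z$, the case $\varepsilon_j=z_j^2$, $L=2$, $s_1=s_2=s$ is the model of Mattei and Links [1], up to an additive constant.

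Mattei and Links found two competing phase diagrams as $z_2\to0$, with $z_1=1$. Mean-field theory, in one order of limits, puts gapless excitations on the Read–Green line $\mu=-1/g$. Diagonalising at $z_2=0$ gives instead a gapless region, their region IV:
$$
g>2,\qquad |\mu+1/g|<1/2 .
$$
They supported the second diagram with a two-dimensional sector and with numerics, and asked how such limits behave in the full $p+ip$ model. Our objective is to answer this by estimates which hold in every order of limits.

Section 2 defines the mean-field pairing amplitude $\Delta$, chemical potential $\rho$, angles $\theta_j$ and lowest oscillation frequency $\omega$.

**Theorem 1.** *There are $\alpha>0$ and $C$, depending only on $g_0$, such that*
$$
|\Delta E-\omega|\le CN^{-\alpha}\qquad\text{whenever }\Delta\ge N^{-\alpha}.
$$
*If $\varepsilon_j=z_j^2$, then*
$$
\omega=\min_k\sqrt{(y_k-\rho)^2+\Delta^2y_k}, \tag{2}
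$$
*where $y_1,\dots,y_{L-1}$ are the zeros of $\sum_jw_jz_j\sin\theta_j\prod_{l\ne j}(\varepsilon_l-y)$. If instead all $z_j=1$, the same formula holds with $\Delta^2$ in place of $\Delta^2y_k$.*

No lower bound on the momenta, the level spacings or $\omega$ is required.

**Corollary 2.** *Let $\varepsilon_j=z_j^2$. Take systems with $N\to\infty$ along which $g$ and $\mu$ converge, $\sum_jw_j\delta_{z_j}$ converges weakly, and $\liminf\Delta>0$. Let $w_*$ be the mass of the limiting measure at $z=0$. Then $\Delta E\to0$ if and only if $\min_jz_j\to0$ and the limiting parameters satisfy*
$$
|\mu+1/g|\le w_* .
$$

The Read–Green line is the case $w_*=0$, and region IV is the case $w_*=1/2$.

For two spins we can remove the hypothesis on $\Delta$. Put $z_1=1$ and $z_2=z\in[0,1]$. Let $(c_1,c_2)\in[-1,1]^2$ be the unique minimiser of
$$
c_1+z^2c_2-\frac g4\Big(\sqrt{1-c_1^2}+z\sqrt{1-c_2^2}\Big)^2\qquad\text{subject to }c_1+c_2=2\mu,
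$$
and define $\Omega=\Omega(g,\mu,z)$ by
$$
\Omega^2=\Big(1-z^2+\frac g2(c_1-z^2c_2)\Big)^2+\frac{g^2z(1+z^2)}4\sqrt{(1-c_1^2)(1-c_2^2)}+\frac{g^2z^2}4\big(2-c_1^2-c_2^2+4c_1c_2\big). \tag{3}
$$

**Theorem 3.** *Consider the model of [1], with $g_0^{-1}\le g\le g_0$ and $|m|<2s$.*

*(a) Let $\bar s=s+1/2$. For all $z\in[0,1]$,*
$$
\big|(\Delta E)^2-\Omega(g\bar s/s,\ \mu s/\bar s,\ z)^2\big|\le Cs^{-1/2}.
$$
*The function $\Omega$ is continuous, so $\Delta E-\Omega(g,\mu,z)\to0$ uniformly as $s\to\infty$.*

*(b) On each compact subset of region IV there is $z_0>0$ such that, uniformly in $s$ and $0<z\le z_0$, the gap and the ground-state entanglement entropy $\mathcal S$ satisfy*
$$
\Delta E=\sqrt{az}+O(z^{3/2}+s^{-1}),\qquad a=\frac g4\sqrt{(g^2-4)\big(1-4(\mu+1/g)^2\big)},
$$
$$
\mathcal S=\tfrac14\log_2(1+s^2z)+O(1).
$$

Section 2 contains the mean-field analysis. Theorem 1 and Corollary 2 are proved in Section 3, and Theorem 3 in Section 4. Section 5 compares the results with the phase diagrams of [1].

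The $p+ip$ model owes its prominence to the topological transition of Read and Green [2]. Its exact solution and phase diagram were developed in [3–5], its first excited state was followed numerically in [6], and the continuum Bethe equations were revisited in [7]. The frequency $\omega$ is that of Anderson's random phase approximation [8]. For $z_j=1$, its closed form was obtained by Richardson through a formal large-$N$ expansion [9, 10]. What we add is the proof that it gives the true gap, uniformly through the gapless set.

Among rigorous results, Thirring and Wehrl [11] treated the limiting dynamics of local observables. Hainzl and Panza [12] recently determined the grand-canonical reduced BCS ground-state energy up to $O(1)$, which is the order of the gap itself. The closest spectral result is that of Manai and Warzel [13], for Hamiltonians which are functions of a single total spin and have nondegenerate classical minima. Here there may be $N$ inequivalent spins, the minima form a circle, and the remaining frequencies may vanish. Our comparison with a quadratic Hamiltonian follows the general strategy used for mean-field Bose gases [14, 15]. The recent Lee–Yang bounds [16, 17] give a gap proportional to an applied field, which for (1) would have to break the conservation of $S^z$.

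## 2 Mean-field analysis

The classical energy is $N/2$ times
$$
\sum_jw_j\varepsilon_jc_j-\frac g2f^2,\qquad f=\sum_jw_jz_j\sqrt{1-c_j^2},\qquad c_j\in[-1,1].
$$
It is convex, because $f^2$ is concave and increasing in the variables $1-c_j^2$. For $|\mu|<1$, its minimum subject to $\sum_jw_jc_j=\mu$ therefore has a Lagrange multiplier $\rho$. Write $c_j=-\cos\theta_j$ with $\theta_j\in[0,\pi]$, and use $-gf^2/2=\min_\Delta(\Delta^2/2g-\Delta f)$. We obtain $\Delta\ge0$ and $e_j\ge0$ with
$$
e_j\cos\theta_j=\varepsilon_j-\rho,\quad e_j\sin\theta_j=z_j\Delta,\quad \Delta=g\sum_jw_jz_j\sin\theta_j,\quad \mu=-\sum_jw_j\cos\theta_j. \tag{4}
$$
The number $\Delta$ minimises $\Delta^2/2g-\sum_jw_j\sqrt{(\varepsilon_j-\rho)^2+z_j^2\Delta^2}$, so
$$
g\sum_{z_j>0}\frac{w_jz_j^2}{e_j}\le1,\qquad\text{with equality if }\Delta>0. \tag{5}
$$
Assume now that $\Delta>0$. Then $\Delta\le g$, and (5) shows that some $e_j\le g$. Hence $|\rho|\le C$ and all $e_j\le C$. Put $e_*=\min_je_j$.

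Define vectors and matrices on $\mathbb R^L$ by
$$
v_j=\sqrt{w_j}\,z_j,\qquad u_j=v_j\cos\theta_j,\qquad \xi_j=\sqrt{w_j}\sin\theta_j,
$$
$$
D=\operatorname{diag}(e_j),\qquad A=D-guu^T,\qquad B=D-gvv^T .
$$
By (4), $B\xi=0$ and $gv\cdot\xi=\Delta$, so $|v|$ and $|\xi|$ lie in $[\Delta/g,1]$. The Cauchy–Schwarz inequality, with (4) and (5), gives
$$
B\ge0,\qquad A\ge \Big(g\sum_{z_j>0}\frac{w_jz_j^2\sin^2\theta_j}{e_j}\Big)D\ge c\Delta^2D .
$$
**We define $\omega^2$ to be the second smallest eigenvalue of $BA$.** The smallest is zero. If $b_2$ is the second smallest eigenvalue of $B$, then interlacing and the min–max principle give
$$
b_2\ge e_*,\qquad c\Delta^2e_*^2\le\omega^2\le Cb_2 . \tag{6}
$$

To derive (2), let $R(y)^2=(y-\rho)^2+\Delta^2y$, so that $e_j=R(\varepsilon_j)$. Suppose first that the $\varepsilon_j$ are distinct and positive. For $y=y_k$ put $x_j=v_j/(\varepsilon_j-y)$. Then $\xi\cdot x=0$, and (5) gives $u\cdot x=1/g$. Therefore
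$$
(Ax)_j=\frac{v_j}{e_j}\,\frac{R(\varepsilon_j)^2-(\varepsilon_j-\rho)(\varepsilon_j-y)}{\varepsilon_j-y}.
$$
The numerator is affine in $\varepsilon_j$ and equals $R(y)^2$ at $\varepsilon_j=y$. Thus $Ax-R(y)^2D^{-1}x$ is a multiple of $\xi$, and $BAx=R(y)^2x$. These $L-1$ vectors span $\xi^\perp$, which proves (2). Coinciding or vanishing levels follow by continuity, keeping $\rho,\Delta,w_j$ fixed and defining $g$ by (4). The calculation for $z_j=1$ is identical.

Finally, introduce the rotated spin components
$$
\nu_j=s_j+\cos\theta_jS_j^z-\sin\theta_jS_j^x,\qquad X_j=\sin\theta_jS_j^z+\cos\theta_jS_j^x,\qquad \mathcal N=\sum_j\nu_j .
$$
The spectrum of $\nu_j$ is $\{0,\dots,2s_j\}$. Put $Q_0=\Delta/2G$. Then (4) yields the exact identities
$$
K:=H-\rho S^z+\sum_js_je_j-\frac{\Delta^2}{4G}=\sum_je_j\nu_j-G\big((Q^x-Q_0)^2+(Q^y)^2\big), \tag{7}
$$
$$
Q^x-Q_0=\sum_jz_j(\cos\theta_jX_j-\sin\theta_j\nu_j),\qquad S^z-m=\sum_j(\sin\theta_jX_j+\cos\theta_j\nu_j). \tag{8}
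$$
Let $E_0(m')\le E_1(m')\le\cdots$ be the eigenvalues of $K$ in the sector $S^z=m'$. Then $\Delta E=E_1(m)-E_0(m)$.

## 3 The gap for an arbitrary number of spins

In this section $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le C\eta^{-C}Y$, with the norm used for operators. We take $\eta=\min(1,\Delta)$ in Subsections 3.1–3.2, and $\eta=\min(1,\Delta,e_*)$ in Subsections 3.3–3.4. A quantity is *small* if it is at most $c\eta^C$ for suitable constants. We assume that $1/N$ is small; this is justified in Subsection 3.5.

### 3.1 Operator inequalities

Put $U=Q^-/Q_0$. On states of bounded energy, $U$ is nearly unitary and nearly conserved. The proof uses an operator-valued pairing field, in the spirit of the approximating Hamiltonian method [18].

**Lemma 4.** *There is $C_0$, depending only on $g_0$, such that $K+C_0\ge1$. If $Y$ is any of $U^\dagger U-1$, $UU^\dagger-1$, $[K,U]$, $[K,U^\dagger]$, then*
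$$
\|Y\phi\|^2\lesssim N^{-1}\langle\phi,(K+C_0)\phi\rangle\qquad\text{for all }\phi .
$$

*Proof.* Realise spin $j$ as the symmetric subspace of $2s_j$ spins $1/2$. Label all these by $n=1,\dots,N$, with Pauli matrices $\sigma_n^a$ and parameters inherited from their level. Set
$$
h_n=2Gz_n\sum_{a=x,y}\sigma_n^a\big(Q^a-\tfrac12z_n\sigma_n^a\big)-(\varepsilon_n-\rho)\sigma_n^z,\qquad T_n=e_n-h_n,\qquad Z=4G^2|Q|^2-\Delta^2 .
$$
Squaring $h_n$ gives
$$
h_n^2=e_n^2+z_n^2Z+R_n,\qquad \|R_n\|\le CGz_n^2 . \tag{9}
$$
Hence $T_n^2=2e_nT_n+z_n^2Z+R_n$. Note that $T_n=0$ if $e_n=0$, and that (5) reads $G\sum_nz_n^2/e_n=1$. The three operators
$$
\sum_{e_n>0}\frac{T_n^2}{4e_n},\qquad \frac12\sum_nT_n+\frac Z{4G},\qquad K
$$
therefore differ by at most $C$ in norm. This provides $C_0$. With $\mathcal E=\langle\phi,(K+C_0)\phi\rangle$, it also gives
$$
\sum_n\|T_n\phi\|\le C\sqrt{N\mathcal E}. \tag{10}
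$$

By (9), $z_n^2Z=-(e_n+h_n)T_n-R_n$. Summing over $n$ and using $\sum_nz_n^2=N|v|^2\gtrsim N$, we get $\|Z\phi\|^2\lesssim\mathcal E/N$. Both $U^\dagger U$ and $UU^\dagger$ equal $1+Z/\Delta^2+O(1/N)$, so the first two cases follow.

The operator $K+h_n/2$ commutes with $\sigma_n^a$. With $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, it follows that
$$
2[K,Q^\pm]=M-\sum_nz_n\sigma_n^\pm T_n,\qquad M=\sum_nz_nT_n\sigma_n^\pm .
$$
Inequality (10) controls the second term, and also $\|M^\dagger\phi\|$. Summands of $M$ and $M^\dagger$ with different indices have commutators $O(1/N)$, so $[M^\dagger,M]=O(N)$. Thus $\|M\phi\|^2\lesssim N\mathcal E$, which gives the remaining cases. ∎

We next use $U$ to move between sectors, as in the construction of low-lying states by Koma and Tasaki [19]. Let $k\in\{0,1\}$, and let $\phi$ be a unit vector in the span of the lowest $k+1$ eigenvectors in the sector $m'$. Writing $E=E_k(m')$,
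$$
\langle U\phi,(K-E)U\phi\rangle=\langle\phi,(K-E)\phi\rangle+\langle(U^\dagger U-1)\phi,(K-E)\phi\rangle+\langle U\phi,[K,U]\phi\rangle .
$$
The first term is nonpositive. If $(E+C_0)/N$ is small, Lemma 4 gives $\|U\phi\|^2\ge1/2$. The same holds for $U^\dagger$, so by the min–max principle
$$
E_k(m'\pm1)\le E_k(m')+O\left(\sqrt{\frac{E_k(m')+C_0}N}\,\big(1+E_k(m')-E_0(m')\big)\right). \tag{11}
$$

The product state with $\mathcal N=0$ has $\langle K\rangle\le0$ and $\langle(S^z-m)^2\rangle\le N/4$. So some sector satisfies $E_0(m')+(m'-m)^2/N\le1/4$, and then $|m'-m|\le C\sqrt N$. By (11), each step from $m'$ towards $m$ raises $\sqrt{E_0+C_0}$ by at most $O(N^{-1/2})$. Consequently
$$
E_0(m)=O(1). \tag{12}
$$

### 3.2 The limiting case $e_*\to0$

A harmonic approximation is not justified near zero momentum. We show directly that both the gap and $\omega$ are small, by combining double commutators with the uncertainty principle (compare [20]).

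**Proposition 5.** *If $\delta=e_*+N^{-1/2}$ is small, then $\omega\lesssim e_*^{1/2}$ and $\Delta E\lesssim\delta^{1/4}$.*

*Proof.* Choose $j$ with $e_j=e_*$. Then $z_j\lesssim e_*$ and $|\varepsilon_j-\rho|\le e_*$. We have $g\sum_{l\ne j}v_l\xi_l\ge\Delta/2$, so the $j$th coordinate vector is at distance $\gtrsim1$ from the line through $\xi$. Testing $B$ on the span of these two vectors gives $b_2\lesssim B_{jj}\le e_*$. The bound on $\omega$ follows from (6).

Assume $\Delta E>0$ and put $r=1+1/\Delta E$. Expectations now refer to the ground state $\psi$ of the sector $m$, and $\operatorname{Var}Y=\|(Y-\langle Y\rangle)\psi\|^2$. For any $Y$ commuting with $S^z$,
$$
\Delta E\,(\operatorname{Var}Y+\operatorname{Var}Y^\dagger)\le\langle[Y^\dagger,[K,Y]]\rangle . \tag{13}
$$
Write $J^a=S_j^a$ and $d=2s_j$, and set
$$
\tilde U=U-z_jJ^-/Q_0,\qquad \Theta=J^+\tilde U,\qquad \Gamma=[K,\tilde U],\qquad \kappa=\|J^+\psi\|+\|J^-\psi\| .
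$$
The operator $\tilde U$ commutes with $J^a$, and $\Theta$ commutes with $S^z$. The form of (1) gives the following norm bounds:

- $[K,J^a]$ and $[J^b,[K,J^a]]$ are $O(\delta d)$;
- the commutators of $[K,J^a]$ with $\tilde U$ and $\tilde U^\dagger$ are $O(\delta d/N)$;
- $[\tilde U^\dagger,\tilde U]$ and $[\tilde U^\dagger,\Gamma]$ are $O(1/N)$.

By Lemma 4 and (12), the vectors $\Gamma\psi$, $(\tilde U^\dagger\tilde U-1)\psi$ and $(\tilde U\tilde U^\dagger-1)\psi$ have norm $O(\delta)$. Expanding the double commutator,
$$
[\Theta^\dagger,[K,\Theta]]=J^-J^+[\tilde U^\dagger,\Gamma]-2J^z\Gamma\tilde U^\dagger+O(\delta d).
$$
Hence (13) gives
$$
\operatorname{Var}\Theta+\operatorname{Var}\Theta^\dagger\lesssim rd(\delta+\kappa/N)\lesssim rd,\qquad \operatorname{Var}J^z\lesssim r\delta d . \tag{14}
$$
Since $[J^z,\Theta]=\Theta$, the Cauchy–Schwarz inequality yields $|\langle\Theta\rangle|^2\lesssim r^2\delta d^2$. Therefore
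$$
\kappa^2\lesssim\|\Theta\psi\|^2+\|\Theta^\dagger\psi\|^2+\delta d^2\lesssim r^2\delta d^2+rd\kappa/N,
$$
so $\kappa\lesssim r\delta^{1/2}d$. Next,
$$
\operatorname{Var}\Theta-\operatorname{Var}\Theta^\dagger=\langle[\Theta^\dagger,\Theta]\rangle=-2\langle J^z\tilde U^\dagger\tilde U\rangle+\langle J^+J^-[\tilde U^\dagger,\tilde U]\rangle .
$$
With (14), this gives $|\langle J^z\rangle|\lesssim r^2\delta^{1/2}d$. The Casimir identity now implies
$$
d^2/4\le\langle J^z\rangle^2+\operatorname{Var}J^z+\kappa^2\lesssim r^4\delta d^2 .
$$
Thus $r\gtrsim\delta^{-1/4}$. As $\delta$ is small, $\Delta E\lesssim\delta^{1/4}$. ∎

### 3.3 Fixing the phase

Now suppose $e_*>0$. An eigenvector of $S^z$ is spread over the whole circle of mean-field minima. We select one point of the circle with the weight $e^{-\tau\mathcal N}$, and must show that enough of the state survives. The proof starts by localising the pairing field on the scale $\sqrt N$, as in [12].

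**Lemma 6.** *Let $\psi$ be a unit eigenvector of $S^z$ with $\langle\psi,K\psi\rangle=O(1)$. If $\tau>0$ is small, then $\|e^{-\tau\mathcal N}\psi\|\gtrsim1/N$.*

*Proof.* Let $f(y)=(2\pi N)^{-1/4}e^{-y^2/4N}$ and $F_q=f(Q^y-q_2)f(Q^x-q_1)$ for $q\in\mathbb R^2$. Then $\int F_q^\dagger F_q\,dq=1$. For Hermitian $X$ and any $Y$,
$$
\int f(X-y)\,Y f(X-y)\,dy=\mathbb E\big[e^{i\lambda X}Ye^{-i\lambda X}\big],
$$
where $\lambda$ is a centred Gaussian of variance $1/4N$. The operators $[Q^a,[Q^a,K]]$ and $[Q^x,Q^y]$ are $O(N)$. Hence the two averages change $K$ by $O(1)$, and conjugation by $e^{i\lambda Q^y}$ changes $Q^x$ by $O(|\lambda|N)$. With $|Q-q|^2=(Q^x-q_1)^2+(Q^y-q_2)^2$, we obtain
$$
\int\big\langle F_q\psi,\big(K+C_0+N^{-1}|Q-q|^2\big)F_q\psi\big\rangle\,dq\lesssim1 .
$$
Apply Markov's inequality to the probability density $\|F_q\psi\|^2$. With probability at least $1/2$, the state $\phi=F_q\psi/\|F_q\psi\|$ satisfies
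$$
\langle K+C_0\rangle_\phi\lesssim1,\qquad \langle|Q-q|^2\rangle_\phi\lesssim N .
$$
All such $q$ have $|q|\lesssim N$, so we may fix one with $\|F_q\psi\|\gtrsim1/N$.

Lemma 4 gives $\langle|Q|^2\rangle_\phi=Q_0^2(1+O(N^{-1/2}))$, so $|q|=Q_0+O(\sqrt N)$. Rotate (7) about the $z$-axis so that $(Q_0,0)$ points along $q$, and let $\mathcal N'$ be the rotated $\mathcal N$. Then $\langle\mathcal N'\rangle_\phi\lesssim1$, and Jensen's inequality gives
$$
\|e^{-2\tau\mathcal N'}F_q\psi\|\gtrsim1/N . \tag{15}
$$

It remains to remove $F_q$. By Fourier transformation, $F_q$ is $f(0)^2$ times an average of phases times $e^{i\lambda'Q^y}e^{i\lambda Q^x}$. Here $\lambda,\lambda'$ are independent centred Gaussians of variance $1/2N$. In the spin-$1/2$ realisation this unitary is a tensor product of $N$ matrices $V$ with $\|V-1\|\le\vartheta:=|\lambda|+|\lambda'|$. Also $\mathcal N'$ is a sum of single-site projections $\nu$.

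For $y\in\mathbb C^2$ we have $|\nu Vy|^2\ge\frac23|\nu y|^2-2\vartheta^2|y|^2$. For small $\tau$ it follows that
$$
|e^{-2\tau\nu}Vy|^2=|y|^2-(1-e^{-4\tau})|\nu Vy|^2\le(1+16\tau\vartheta^2)\,|e^{-\tau\nu}y|^2 .
$$
Operator norms multiply over tensor products, so
$$
\|e^{-2\tau\mathcal N'}F_q\psi\|\le f(0)^2\,\mathbb E\big[e^{8\tau N\vartheta^2}\big]\,\|e^{-\tau\mathcal N'}\psi\|\le\|e^{-\tau\mathcal N'}\psi\| .
$$
The last norm equals $\|e^{-\tau\mathcal N}\psi\|$, because $\psi$ is an eigenvector of $S^z$. Combine this with (15). ∎

### 3.4 The gapped case

**Proposition 7.** *There is an absolute constant $\beta>0$ such that $|\Delta E-\omega|\lesssim N^{-\beta}$ when $e_*>0$.*

*Proof.* Put $\tau=N^{-2\beta}$. Finitely many errors of the form $(\tau^{-1}\log N)^pN^{-1/2}$ occur below, with absolute exponents $p$. We fix $\beta$ so that all of them are $O(\tau)$.

*Step 1: bosons.* Use the Holstein–Primakoff representation [21] on $L^2(\mathbb R^L)$:
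$$
a_j=\frac{x_j+ip_j}{\sqrt2},\qquad \nu_j=a_j^\dagger a_j,\qquad X_j-iS_j^y=\sqrt{(2s_j-\nu_j)_+}\;a_j .
$$
Through (7) and (8), this extends $K$ and $S^z$ to operators commuting with the projection $\Pi$ onto the physical space, where all $\nu_j\le2s_j$.

We have $0\le\sqrt{2s_j}-\sqrt{(2s_j-\nu_j)_+}\le\sqrt{\nu_j}$. For any functions with $|f_j(\nu)|\le\sqrt\nu$, the Cauchy–Schwarz inequality in the occupation basis gives
$$
\Big\|\sum_jf_j(\nu_j)a_j\phi\Big\|^2\le\sum_j\|\mathcal N^{1/2}a_j\phi\|^2\le\|\mathcal N\phi\|^2 .
$$
The adjoint obeys the same bound with $\mathcal N+1$. Hence
$$
\sqrt{2/N}\,\big(Q^x-Q_0,\ Q^y,\ S^z-m\big)=\big(u\cdot x,\ -v\cdot p,\ \xi\cdot x\big)+(r_1,r_2,r_3), \tag{16}
$$
where each $r_l$ changes $\mathcal N$ by at most one and $\|r_l\phi\|\le CN^{-1/2}\|(\mathcal N+1)\phi\|$. It follows that
$$
\|(K-K_2)\phi\|\lesssim N^{-1/2}\|(\mathcal N+1)^2\phi\|,\qquad K_2=\tfrac12(x\cdot Ax+p\cdot Bp-\operatorname{tr}D). \tag{17}
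$$

*Step 2: confining the zero mode.* Let $\hat\xi=\xi/|\xi|$ and decompose $x=x_0\hat\xi+x_\perp$, $p=p_0\hat\xi+p_\perp$. Define
$$
b=\frac{x_0+i(\tanh\tau)\,p_0}{\sqrt{2\tanh\tau}},\qquad K_\tau=\tfrac12(x_\perp\cdot Ax_\perp+p_\perp\cdot Bp_\perp-\operatorname{tr}D)+\omega b^\dagger b .
$$
Then $[b,b^\dagger]=1$ and
$$
K_2-K_\tau=x_0\,(\hat\xi\cdot Ax_\perp)+\tfrac12(\hat\xi\cdot A\hat\xi)\,x_0^2-\omega b^\dagger b . \tag{18}
$$
On $\xi^\perp$, the forms $A$ and $B$ are both $\gtrsim1$ and $\lesssim1$. The squared frequencies there are the nonzero eigenvalues of $BA$. Thus $K_\tau$ has a unique Gaussian ground state $\Phi_0$ and gap $\omega\gtrsim1$. Its ground-state energy $E_*$ is nonpositive, as one sees by testing with the standard Gaussian on $\xi^\perp$.

There is also a normalised eigenvector $\Phi_1=(\gamma\cdot x)\Phi_0$ of energy $E_*+\omega$, with $\gamma\perp\xi$ and $|\gamma|\lesssim1$. Both $\Phi_k$ are annihilated by $b$. Expansion in normal modes gives, for any real unit vector $n$,
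$$
\|(n\cdot x_\perp)\phi\|^2+\|(n\cdot p_\perp)\phi\|^2+\tau^{-1}\|x_0\phi\|^2+\tau\|p_0\phi\|^2\lesssim\langle\phi,(K_\tau-E_*+1)\phi\rangle . \tag{19}
$$

We need bounds on $\Phi_k$ which do not depend on $L$. The operator $K_\tau-\sum_je_j\nu_j$ is a quadratic polynomial in $u\cdot x$, $v\cdot p$, $x_0$, $p_0$ and $(A\hat\xi)\cdot x$, with coefficients $O(1/\tau)$. The $j$th components of $u,v,\hat\xi,A\hat\xi$ are $O(\sqrt{w_j})$. Therefore
$$
[a_j,K_\tau]=e_ja_j+\ell_j,\qquad [a_j,\ell_j]=O(w_j/\tau),
$$
where $\ell_j$ is linear in $x,p$, with a coefficient vector of length $O(\sqrt{w_j}/\tau)$. Commuting $a_j$ and $a_j^2$ through $K_\tau$ gives
$$
(K_\tau-E_*+e_j)\,a_j\Phi_0=-\ell_j\Phi_0,\qquad (K_\tau-E_*+2e_j)\,a_j^2\Phi_0=-\big(2\ell_ja_j+[a_j,\ell_j]\big)\Phi_0 .
$$
The vectors $a_j\Phi_0$ and $a_j^2\Phi_0$ contain at most two quanta of $K_\tau$, so $K_\tau-E_*$ is $O(1)$ on them. Using (19), we find
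$$
\|a_j\Phi_0\|\lesssim\sqrt{w_j}\,\tau^{-3/2},\qquad \|a_j^2\Phi_0\|\lesssim w_j\tau^{-3},\qquad \|a_j^2\Phi_1\|\lesssim\big(w_j+|\gamma_j|\sqrt{w_j}\big)\tau^{-3}.
$$
In particular $\langle\mathcal N\rangle_{\Phi_0}\lesssim\tau^{-3}$. In a centred Gaussian state, Wick's theorem gives $\langle\mathcal N^l\rangle\le C_l(1+\langle\mathcal N\rangle)^l$. For $k=0,1$ we conclude that
$$
\|(\mathcal N+1)^2\Phi_k\|\lesssim\tau^{-8},\qquad \|(1-\Pi)\Phi_k\|^2\le\sum_j\frac{\|a_j^2\Phi_k\|^2}{(2s_j)^2}\lesssim\frac{\tau^{-6}}N . \tag{20}
$$

*Step 3: upper bounds.* Each $\Phi_k$ is a function of $x_0$ times a function of $x_\perp$. By (16)–(20), $\|\Pi\Phi_k\|\ge1/2$ and
$$
\|(K-E_*-k\omega)\Pi\Phi_k\|^2+N^{-1}\|(S^z-m)\Pi\Phi_k\|^2\lesssim\tau .
$$
Hence $K$ has an eigenvalue $\lambda_k=E_*+k\omega+O(\sqrt\tau)$ in a physical sector $m_k=m+O(\sqrt{N\tau})$.

Iterate (11), starting from $m_0$. This shows that $E_0(m)$ and $E_0(m_1)$ are at most $E_*+O(\sqrt\tau)$. Since $\omega\gtrsim1$, we get $\lambda_1>E_0(m_1)$, and so $E_1(m_1)\le\lambda_1$. Iterating (11) from $m_1$ to $m$, we arrive at
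$$
E_k(m)\le E_*+k\omega+O(\sqrt\tau),\qquad k=0,1. \tag{21}
$$

*Step 4: lower bounds.* Let $\psi_0,\psi_1$ be the two lowest eigenvectors in the sector $m$. Apply the Gram–Schmidt procedure to $e^{-\tau\mathcal N}\psi_0$ and $e^{-\tau\mathcal N}\psi_1$, obtaining orthonormal vectors $\Psi_0,\Psi_1$. In this basis $e^{-\tau\mathcal N}Ke^{\tau\mathcal N}$ is triangular, so
$$
\langle\Psi_k,e^{-\tau\mathcal N}Ke^{\tau\mathcal N}\Psi_k\rangle=E_k(m),\qquad e^{-\tau\mathcal N}(S^z-m)e^{\tau\mathcal N}\Psi_k=0 . \tag{22}
$$
By (21), Lemma 6 applies to every unit vector in the span of $\psi_0,\psi_1$. The part of $\Psi_k$ with $\mathcal N>n$ therefore has norm $O(Ne^{-\tau n})$. As $\mathcal N\le N$ on the physical space,
$$
\|(\mathcal N+1)^2\Psi_k\|\lesssim(\tau^{-1}\log N)^2 .
$$

Let $K^{(l)}$, $|l|\le2$, be the part of $K$ which changes $\mathcal N$ by $l$. Taking the real part of the first identity in (22), and using (17), gives
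$$
E_k(m)-\langle K\rangle_{\Psi_k}=\sum_{l\ne0}(\cosh l\tau-1)\langle K^{(l)}\rangle_{\Psi_k}=O(\tau\log N).
$$
Conjugation by $e^{-\tau\mathcal N}$ turns $x_0$ into $x_0\cosh\tau+ip_0\sinh\tau$, a multiple of $b$. The second identity in (22), with (16), thus gives $\|b\Psi_k\|\lesssim\tau$. Writing $x_0$ in terms of $b$ and $b^\dagger$, we also get $\|x_0\Psi_k\|^2\lesssim\tau$.

Put $\zeta_k=\langle K_\tau-E_*\rangle_{\Psi_k}\ge0$. By (17)–(19),
$$
\zeta_k\le E_k(m)-E_*+O\big(\sqrt{\tau(1+\zeta_k)}\big).
$$
In view of (21), $\zeta_k=O(1)$, so the error is $O(\sqrt\tau)$.

For $k=0$ this gives $E_0(m)=E_*+O(\sqrt\tau)$ and $\zeta_0=O(\sqrt\tau)$. Since $K_\tau$ has gap $\omega$, we get $|\langle\Phi_0,\Psi_0\rangle|^2\ge1-O(\sqrt\tau)$. By orthogonality $|\langle\Phi_0,\Psi_1\rangle|^2=O(\sqrt\tau)$, so $\zeta_1\ge\omega-O(\sqrt\tau)$. Therefore $E_1(m)=E_*+\omega+O(\sqrt\tau)$. Subtracting the two energies completes the proof. ∎

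### 3.5 Uniformity and the phase diagram

*Proof of Theorem 1.* Choose $\alpha'\in(0,1/2)$ so small that, for $\eta\ge N^{-\alpha'}$ and large $N$, Proposition 7 applies with error at most $CN^{-\beta/2}$. Next choose $\alpha\le\min(\alpha'/8,\beta/2)$ so small that, for $\Delta\ge N^{-\alpha}$, $e_*\le N^{-\alpha'}$ and large $N$, Proposition 5 applies and gives $\Delta E+\omega\le CN^{-\alpha'/8}$. These two cases cover all values of $e_*$. Bounded values of $N$ are absorbed into $C$. Formula (2) was derived in Section 2. ∎

*Proof of Corollary 2.* By Theorem 1, (6) and Proposition 5, $\Delta E\to0$ if and only if $e_*\to0$. Since $e_j^2=(z_j^2-\rho)^2+z_j^2\Delta^2$, this means $\min_jz_j\to0$ and $\rho\to0$. From (4),
$$
\mu+\frac1g=\sum_jw_j\Big(\frac{z_j\sin\theta_j}\Delta-\cos\theta_j\Big).
$$
The bracket has modulus at most $1+z_j/\Delta$, and it equals $\rho/e_j$ when $e_j>0$.

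If $\rho\to0$, levels bounded away from zero contribute nothing in the limit. Hence $|\mu+1/g|\le w_*$.

Otherwise, pass to a subsequence along which $\Delta$ converges and $\rho$ has a nonzero limit. Then $|\mu+1/g|$ tends to the integral of $|\rho|/\sqrt{(z^2-\rho)^2+z^2\Delta^2}$ against the limiting measure. The atom at zero contributes $w_*$. The rest contributes a positive amount, because $\sum_jw_jz_j^2\ge\Delta^2/g^2$. Hence $|\mu+1/g|>w_*$. ∎

The hypothesis on $\Delta$ holds at every positive coupling in the usual two-dimensional model, where the $z_j^2$ become uniformly distributed on $[0,1]$ and $\mu$ has a limit in $(-1,1)$. Indeed, if $\Delta\to0$ along a subsequence, then (4) forces $\rho\to(1+\mu)/2$, and the sum in (5) diverges. The $y_k$ interlace the levels, so for this model
$$
\Delta E=\min_{0\le y\le1}\sqrt{(y-\rho)^2+\Delta^2y}+o(1),
$$
on and off the Read–Green line.

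## 4 The two-spin Hamiltonian

We now prove Theorem 3, independently of Section 3. Implied constants depend only on $g_0$ and, in Subsections 4.3–4.4, on the chosen compact set.

### 4.1 An exact sum rule

In the basis $|s,x\rangle\otimes|s,m-x\rangle$, the Hamiltonian is tridiagonal. Up to a constant its diagonal entries are $V(x)$, and the entry between $x$ and $x+1$ is $-t(x+\frac12)$, where
$$
V(y)=y+z^2(m-y)+G\big(y^2+z^2(m-y)^2\big),\qquad t(y)=Gz\sqrt{(\bar s^2-y^2)(\bar s^2-(m-y)^2)} .
$$
We regard these as functions on $I=\{y:|y|\le\bar s,\ |m-y|\le\bar s\}$. The extreme sites lie at distance $1/2$ from the ends of $I$, and $t$ vanishes at those ends. Write $t_\pm(x)=t(x\pm\frac12)$.

The function $t$ is concave, being a geometric mean of nonnegative concave functions. Hence $W=V-2t$ has a unique minimiser $y_0$, and
$$
W(y)\ge W_0+G(y-y_0)^2,\qquad W_0=W(y_0). \tag{23}
$$
Under $y=\bar sc_1$, this is the minimisation preceding (3), with parameters $(g\bar s/s,\mu s/\bar s,z)$. The same convexity holds for all parameter values. Uniqueness then makes the minimiser, and hence $\Omega^2$, continuous in the parameters. Direct differentiation gives
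$$
\Omega^2=P_0(y_0),\qquad P_0=(V')^2+V''(V-W_0)-2(t^2)'' . \tag{24}
$$

By continuity we may assume $z>0$. Let $E_0<E_1$ be the lowest eigenvalues of the tridiagonal matrix, with real normalised eigenvectors $\psi_0,\psi_1$, and put $\bar E=(E_0+E_1)/2$. Since $V$ is quadratic, multiplication of the matrices gives
$$
[H,[H,x]]=V'V-\tfrac12(V'H+HV')-2(t_+^2-t_-^2).
$$
Taking the matrix element between $\psi_0$ and $\psi_1$,
$$
(\Delta E)^2\langle\psi_0,x\psi_1\rangle=\langle\psi_0,F\psi_1\rangle,\qquad F=V'(V-\bar E)-2(t_+^2-t_-^2).
$$
By the oscillation theorem for Jacobi matrices, we may take $\psi_0>0$, with $\psi_1$ changing sign once, from negative to positive. As the two vectors are orthogonal, the sums $\sum_{x>y}\psi_0(x)\psi_1(x)$ are positive at every midpoint $y$ between sites. Normalise them to a probability distribution $p(y)$. Summation by parts gives the exact identity
$$
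(\Delta E)^2=\sum_yp(y)P(y),\qquad P(y)=F(y+\tfrac12)-F(y-\tfrac12). \tag{25}
$$
Thus the squared gap is an average of a quadratic polynomial.

### 4.2 Energy gap

We first locate the energies. The quadratic form of $H$ is
$$
\langle\phi,H\phi\rangle=\sum_xt_+|\phi(x+1)-\phi(x)|^2+\sum_x(V-t_+-t_-)|\phi(x)|^2 . \tag{26}
$$
Concavity gives $V-t_+-t_-\ge W$, so $E_0\ge W_0$.

Let $r\le r'$ be the distances from $y_0$ to the ends of $I$. Then
$$
t_0:=t(y_0)=Gz\sqrt{rr'(r+|m|)(r'+|m|)} .
$$
We claim $t_0=O(r)$. This is immediate if $r=0$ or $r'\le4r$. Otherwise logarithmic differentiation gives $|t'(y_0)|\ge t_0/4r$, while $2t'(y_0)=V'(y_0)=O(1)$.

For $r>0$ and $|y-y_0|\le r/2$ we have $t=O(t_0)$ and $t''=O(t_0/r^2)$. Inserting $\phi(x)=(1-|x-y_0|/b)_+$ in (26) therefore gives
$$
E_0-W_0\lesssim\frac{t_0}{b^2}+\Big(\frac1s+\frac{t_0}{r^2}\Big)b^2,\qquad 1\le b\le r/4 . \tag{27}
$$
If $r\ge16$, take $b=\sqrt r$. If $r<16$, use the basis vector nearest to $y_0$, whose energy is $W_0+2t_0+O(1)$. In both cases $E_0-W_0=O(1)$. Also $P=O(1)$ on $I$, so (25) gives $\Delta E=O(1)$. Hence
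$$
\delta:=E_1-W_0=O(1).
$$

Next we show that $p$ is concentrated near $y_0$. Put $\ell^2=1+s\sqrt z$ and $q=e^{-1/\ell}$. We have $t=O(zs)$ and $|t_+-t_-|^2\le|t_+^2-t_-^2|=O(z^2s)$. Therefore
$$
qt_++q^{-1}t_-\le2t+O\big(zs/\ell^2+z\sqrt s/\ell\big)\le2t+O(\sqrt z).
$$
By (23), $V(x)-E_1>qt_++q^{-1}t_-$ whenever $x>y_0+C\sqrt{s\delta+\ell^2}$. The eigenvalue equation reads
$$
t_-\frac{\psi_k(x-1)}{\psi_k(x)}=V(x)-E_k-t_+\frac{\psi_k(x+1)}{\psi_k(x)} .
$$
Induction from the last site gives $0<\psi_k(x)/\psi_k(x-1)\le q$ in this range, for $k=0,1$. So $p$ and $\psi_0^2$ decrease there by a factor of at most $q^2$ per step. The left tail is treated in the same way. Consequently
$$
\Sigma^2:=\sum_yp(y)(y-y_0)^2\lesssim s\delta+\ell^2,\qquad \sum_x\psi_0(x)^2(x-y_0)^2\lesssim s\delta+\ell^2 . \tag{28}
$$

The cubic $F$ and the quartic $t^2$ have leading coefficients $O(s^{-2})$. Thus
$$
P=P_0+O(\delta/s+s^{-2}),\qquad P_0''=O(s^{-2}),\qquad P_0'=3V'V''-2(t^2)''' .
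$$
Expanding (25) about $y_0$ and using (24),
$$
|(\Delta E)^2-\Omega^2|\lesssim\big(|V'(y_0)|+z^2\big)\frac\Sigma s+\frac{\Sigma^2+1}{s^2}+\frac\delta s . \tag{29}
$$
Since $\delta=O(1)$, (28) gives $\Sigma=O(\sqrt s)$. This proves Theorem 3(a).

### 4.3 The limiting case $z_2\to0$

At $z=0$, formula (3) becomes $\Omega=|1+gc_1/2|$, where $c_1$ is the allowed value nearest to $-2/g$. Its four possible values are
$$
1+g(\mu-\tfrac12),\qquad 1-g/2,\qquad -1-g(\mu+\tfrac12),\qquad 0 .
$$
These are the gaps found in [1] for regions I–IV at $z_2=0$. By Theorem 3(a), they are the limits along every path on which $s\to\infty$ and $z_2\to0$.

Now restrict $(g,\mu)$ to a compact subset of region IV. Theorem 3(b) is trivial for bounded $s$, so let $s$ be large. At $z=0$ the minimiser $(c_1,c_2)=(-2/g,\,2\mu+2/g)$ is interior and nondegenerate. For $z\le z_0$ it moves by $O(z)$. Hence $r$ is of order $s$, and $t$ is of order $zs$ near $y_0$. Moreover,
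$$
V'(y_0)=2t'(y_0)=O(z),\qquad \Omega^2=az+O(z^2+z/s),
$$
where the term $z/s$ accounts for the shifted parameters.

Taking $b=\ell$ in (27) gives $E_0-W_0\lesssim\ell^2/s$, so $\delta\lesssim\Delta E+\sqrt z+1/s$. Using $z\Sigma/s\le z^2+\Sigma^2/s^2$ in (29), we obtain
$$
|(\Delta E)^2-az|\lesssim z^2+\frac{\Delta E+\sqrt z}s+\frac1{s^2}.
$$
If $\Delta E+\sqrt{az}\ge1/s$, division by this quantity gives the gap formula of Theorem 3(b). Otherwise that formula is immediate. The square-root law has the form familiar from the Josephson plasma frequency [22].

### 4.4 Entanglement

The reduced density matrix of either spin has eigenvalues $\psi_0(x)^2$. The gap formula gives $s\delta\lesssim\ell^2$, so by (28) this distribution has second moment $O(\ell^2)$ about $y_0$. Comparison with a discrete Gaussian of width $\ell$, through the positivity of relative entropy, yields $\mathcal S\le\log_2\ell+O(1)$.

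For the lower bound we may assume $s\sqrt z\ge1$. By the tail estimate, the maximum of $\psi_0$ lies within $O(\ell)$ of $y_0$. On a window of $\lceil\ell\rceil$ sites containing it, $t\gtrsim zs\gtrsim\ell^4/s$. The first sum in (26) is at most $E_0-W_0\lesssim\ell^2/s$, so
$$
\sum_{\rm window}|\psi_0(x+1)-\psi_0(x)|^2\lesssim\ell^{-2}.
$$
Some site in the window has $\psi_0^2\le1/\ell$. The Cauchy–Schwarz inequality then gives $\max\psi_0^2\lesssim1/\ell$, and so $\mathcal S\ge\log_2\ell-O(1)$. Finally $\log_2\ell=\frac14\log_2(1+s^2z)+O(1)$, which completes the proof of Theorem 3. ∎

## 5 Conclusion

The two phase diagrams of [1] fit into one picture. In the superfluid regime, the gap closes on the strip $|\mu+1/g|\le w_*$ when the lowest momentum tends to zero. The strip is the Read–Green line if zero momentum has vanishing weight, and it is region IV if zero momentum carries half of the system.

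For two spins, the gap itself does not depend on the order of the limits. This is consistent with the order dependence of $\partial(\Delta E)/\partial g$ found in [1], since uniform convergence does not pass to derivatives. The mean-field quasiparticle energy $e_2$ used there is not the gap at fixed $S^z$: in region IV it is of order $z_2$, whereas the classical limit of the gap is of order $\sqrt{z_2}$.

The entanglement does depend on the order of limits. It stays bounded exactly when $s^2z_2$ does. For the choice $z_2=(2000s)^{-1/2}$ studied numerically in [1], Theorem 3 gives a gap of order $s^{-1/4}$ and an entropy $\frac38\log_2s+O(1)$.

We have not optimised the exponent $\alpha$. For $L>2$ the regime $\Delta<N^{-\alpha}$ is not covered. All statements concern the fully paired sector, so excitations which break pairs are not included.

## References

1. E. Mattei, J. Links, Ground-state analysis for an exactly solvable coupled-spin Hamiltonian, *SIGMA* **9** (2013), 076, arXiv:1206.3364.
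2. N. Read, D. Green, *Phys. Rev. B* **61** (2000), 10267.
3. M. Ibañez, J. Links, G. Sierra, S.-Y. Zhao, *Phys. Rev. B* **79** (2009), 180501, arXiv:0810.0340.
4. C. Dunning, M. Ibañez, J. Links, G. Sierra, S.-Y. Zhao, *J. Stat. Mech.* (2010), P08025, arXiv:1001.1591.
5. S.M.A. Rombouts, J. Dukelsky, G. Ortiz, *Phys. Rev. B* **82** (2010), 224510, arXiv:1008.3406.
6. M. Van Raemdonck, S. De Baerdemacker, D. Van Neck, Exact solution of the $p_x+ip_y$ pairing Hamiltonian by deforming the pairing algebra, arXiv:1402.0339.
7. Y. Shen, P.S. Isaac, J. Links, Ground-state energies of the open and closed $p+ip$-pairing models from the Bethe Ansatz, arXiv:1807.00428.
8. P.W. Anderson, Random-phase approximation in the theory of superconductivity, *Phys. Rev.* **112** (1958), 1900.
9. R.W. Richardson, Pairing in the limit of a large number of particles, *J. Math. Phys.* **18** (1977), 1802.
10. E.A. Yuzbashyan, A.A. Baytin, B.L. Altshuler, Finite size corrections for the pairing Hamiltonian, arXiv:cond-mat/0406541.
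11. W. Thirring, A. Wehrl, On the mathematical structure of the B.C.S.-model, *Comm. Math. Phys.* **4** (1967), 303.
12. C. Hainzl, R. Panza, A simple derivation of the zero-temperature BCS functional from the reduced BCS Hamiltonian, arXiv:2609.04060.
13. C. Manai, S. Warzel, The spectral gap and low-energy spectrum in mean-field quantum spin systems, arXiv:2302.00465.
14. R. Seiringer, The excitation spectrum for weakly interacting bosons, arXiv:1008.5349.
15. P.T. Nam, R. Seiringer, Collective excitations of Bose gases in the mean-field regime, arXiv:1402.1153.
16. C. Rayudu, J. Takahashi, Spectral gap of Lee–Yang Hamiltonians, arXiv:2607.10765.
17. S. Bravyi, D. Gosset, Y. Liu, B. Wong, Efficient quantum algorithm for Heisenberg spin systems, arXiv:2607.14401.
18. N.N. Bogolyubov Jr., *A Method for Studying Model Hamiltonians*, Pergamon, 1972.
19. T. Koma, H. Tasaki, Symmetry breaking and finite-size effects in quantum many-body systems, *J. Stat. Phys.* **76** (1994), 745.
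20. L. Pitaevskii, S. Stringari, Uncertainty principle, quantum fluctuations, and broken symmetries, *J. Low Temp. Phys.* **85** (1991), 377.
21. T. Holstein, H. Primakoff, *Phys. Rev.* **58** (1940), 1098.
22. A.J. Leggett, Bose–Einstein condensation in the alkali gases: some fundamental concepts, *Rev. Mod. Phys.* **73** (2001), 307.
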